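# An elementary proof of the Barge–Marché theorem on invariant Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Marché proved that a finite group acting freely on a closed oriented surface, preserving orientation, leaves invariant a Lagrangian in first homology. We give a short proof by cutting and regluing surfaces and by induction on the order of the group. It uses no Witt groups, bordism, group homology or division algebras.

## 1. Introduction

**Theorem** (Barge–Marché [1]). *Let a finite group $G$ act freely on a closed oriented surface $S$ of genus $g$ by orientation-preserving homeomorphisms. Then $H_1(S;\mathbb Z)$ has a $G$-invariant subgroup of rank $g$ which is a direct summand as an abelian group and on which the intersection form vanishes.*

**Previous work.** The conclusion is immediate if the action extends to a handlebody. It does extend for abelian and dihedral groups (Reni–Zimmermann [5]), and more generally for abelian-by-cyclic groups (Hidalgo [4, Proposition 1]). However, Samperton [7] found free actions that extend to no compact oriented 3-manifold, so this method cannot prove the theorem.

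The only proof of the general case that I know is the original one. It uses bordism to construct a homomorphism from $H_2(G;\mathbb Z)$ to a Witt group of $\mathbb Q[G]$, and splits the problem into problems about skew-Hermitian forms over division algebras. Wall's theorem that these Witt groups have no odd torsion reduces it to 2-groups. Fontaine's theorem on rational representations then reduces it to four families of 2-groups, which are treated using their Schur multipliers and endomorphism algebras.

**What is new.** We prove the full theorem without any of this machinery. We keep from [1] the idea of passing to Sylow subgroups and to subquotients, but carry it out differently.

- Regluing a covering one edge at a time (Lemma 3) replaces bordism and group homology.
- We use all the Sylow subgroups, whose indices have greatest common divisor 1. Euclid's algorithm then replaces Wall's theorem.
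- We decompose homology only under an *abelian* normal subgroup, and find each piece in the homology of a quotient surface. This replaces the division algebras and Fontaine's theorem. The remaining groups are handled together by cutting the surface into tori.

Lemmas 1 and 2 below are standard. Lemma 4 is a weak form of a classical result ([6], [3, Theorem 5.4.10]). The decomposition under a normal subgroup is Clifford's method, as used by Roquette [6]. The last case of the induction is the known abelian-by-cyclic case. All of these are proved here, from textbook facts about surfaces and finite groups.

**Conventions.** Surfaces are oriented, may be disconnected, and are closed unless stated otherwise. A *$G$-surface* is a surface with a free orientation-preserving action of $G$. Homology has rational coefficients unless stated otherwise.

A *symplectic $G$-module* is a finite-dimensional $\mathbb Q$-vector space with a symplectic form and a linear action of $G$ preserving it. We call it *good* if it has a $G$-invariant Lagrangian, that is, an invariant subspace $L$ with $L=L^\perp$. A $G$-surface $S$ is *good* if $H_1(S)$ is good.

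It suffices to prove that **every $G$-surface is good**. Indeed, if $L\subset H_1(S)$ is an invariant Lagrangian, then $L\cap H_1(S;\mathbb Z)$ is invariant, isotropic and of rank $g$. It is a direct summand because the quotient by it is torsion-free.

## 2. Four lemmas

**Lemma 1.** *Let $V$ be a symplectic $G$-module.*

*(a) If $I\subset V$ is invariant and isotropic, then $V$ is good if and only if $I^\perp/I$ is good.*

*(b) If $W$ is good, then the orthogonal sum $V\oplus W$ is good if and only if $V$ is good.*

*(c) Suppose that $V=\bigoplus V_i$ is an orthogonal sum indexed by a finite $G$-set, with $\gamma V_i=V_{\gamma i}$ for $\gamma\in G$. If each $V_i$ has a Lagrangian invariant under the stabilizer of $i$, then $V$ is good.*

*Proof.* (a) The preimage in $I^\perp$ of an invariant Lagrangian of $I^\perp/I$ is an invariant Lagrangian of $V$. Conversely, let $L\subset V$ be an invariant Lagrangian, and put $L'=(L\cap I^\perp)+I$. Then $(L')^\perp=(L+I)\cap I^\perp=L'$, so $L'/I$ is an invariant Lagrangian of $I^\perp/I$.

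(b) Apply (a) to $V\oplus W$, taking for $I$ an invariant Lagrangian of $W$.

(c) Choose such a Lagrangian for one index in each orbit, and take the sum of all their translates. ∎

By (c), a $G$-surface is good if each of its components is good for its own stabilizer.

Let $S$ be a $G$-surface, and let $c\subset S/G$ be a finite union of disjoint circles over which the covering $S\to S/G$ is trivial. Cut $S$ along the preimage $C$ of $c$ and cap every boundary circle with a disc. Since $G$ permutes these circles freely, the result is a $G$-surface $\widehat S$. We call this operation *surgery along $c$*.

**Lemma 2.** *$S$ is good if and only if $\widehat S$ is good.*

*Proof.* The circles of $C$ span an invariant isotropic subspace $I\subset H_1(S)$. Remove from $S$ an invariant family of thin open annuli around these circles, leaving a surface with boundary $S_0$. Let $B\subset H_1(S_0)$ be the span of its boundary circles.

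By the exact sequence of the pair $(S,S_0)$, the map $H_1(S_0)\to H_1(S)$ has image $I^\perp$ and kernel contained in $B$. It maps $B$ onto $I$. Hence
$$H_1(\widehat S)\cong H_1(S_0)/B\cong I^\perp/I,$$
compatibly with the actions and the intersection forms. Apply Lemma 1(a). ∎

The next lemma is the main geometric step. Write $nS$ for the disjoint union of $n$ copies of the $G$-surface $S$.

**Lemma 3.** *Let $S$ be a $G$-surface, let $\Sigma=S/G$, and let $f:\Sigma'\to\Sigma$ be an $n$-sheeted covering. Then the pulled-back $G$-surface $f^*S=\Sigma'\times_\Sigma S$ is good if and only if $nS$ is good.*

*Proof.* Triangulate $\Sigma$, and for each edge order the two adjacent triangles. Let $\sigma$ assign a permutation $\sigma_e$ of $\{1,\dots,n\}$ to each edge $e$. Take $n$ numbered copies of every triangle. Along each edge $e$, glue copy $i$ of the first adjacent triangle to copy $\sigma_e(i)$ of the second.

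This gives a closed oriented surface $\Sigma_\sigma$ and a map $f_\sigma:\Sigma_\sigma\to\Sigma$ which is a covering away from the vertices. Put $S_\sigma=f_\sigma^*S$. Although $f_\sigma$ may be branched, $S_\sigma\to\Sigma_\sigma$ is the pull-back of an unbranched $G$-covering, so $S_\sigma$ is a $G$-surface.

Taking every $\sigma_e$ to be the identity gives $nS$. Lifting the triangulation to $\Sigma'$ shows that some choice of $\sigma$ gives $f^*S$. So it suffices to show that changing a single $\sigma_e$ does not affect whether $S_\sigma$ is good.

Let $D\subset\Sigma$ be a thin closed disc containing the edge $e$, with its endpoints, in its interior. The covering $S\to\Sigma$ is trivial over $D$, so $S_\sigma\to\Sigma_\sigma$ is trivial over $f_\sigma^{-1}(D)$. Surgery along $f_\sigma^{-1}(\partial D)$ therefore turns $S_\sigma$ into
$$Y\sqcup(G\times F).$$
Here $F$ is $f_\sigma^{-1}(D)$ capped off, and $Y$ is the part of $S_\sigma$ over $\Sigma\setminus\operatorname{int}D$, capped off.

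The surface $G\times F$ is good, because its components have trivial stabilizers. By Lemmas 2 and 1(b), $S_\sigma$ is good if and only if $Y$ is good. But $Y$ does not depend on $\sigma_e$. ∎

**Lemma 4.** *Let $G$ be a finite $p$-group whose abelian normal subgroups are all cyclic. Then $G$ has an abelian normal subgroup $A$ with $G/A$ cyclic.*

*Proof.* Let $A=\langle x\rangle$ be maximal among abelian normal subgroups. Then $A$ is its own centralizer. Otherwise the nontrivial normal subgroup $C_G(A)/A$ of the $p$-group $G/A$ would contain a nontrivial central element $zA$, and $\langle A,z\rangle$ would be a larger abelian normal subgroup. So conjugation embeds $G/A$ in $(\mathbb Z/|A|)^\times$.

Suppose that $G/A$ is not cyclic. Then $p=2$ and $|A|=2m$ with $4\mid m$. Being a noncyclic abelian 2-group, $G/A$ contains all three involutions $-1$, $m-1$, $m+1$ of $(\mathbb Z/2m)^\times$. Choose $y\in G$ with $yxy^{-1}=x^{m+1}$. The subgroup $M=A\cup Ay$ is normal in $G$, since $G/A$ is abelian.

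The element $y^2\in A$ commutes with $y$, so it is an even power $x^{2r}$. Thus
$$(x^jy)^2=x^{\,2(j(1+m/2)+r)}.$$
As $1+m/2$ is odd, this is trivial for exactly one class of $j$ modulo $m$. So the solutions of $u^2=1$ in $M$ are $1,\ x^m,\ t,\ x^mt$, for some $t\in Ay$. Since $x^m$ is central in $M$, they form a Klein four-group. This group is characteristic in $M$, hence normal in $G$, a contradiction. ∎

## 3. Proof of the theorem

We prove by induction on $|G|$ that every $G$-surface $S$ is good. For the trivial group this is clear. Put $V=H_1(S)$ and $\Sigma=S/G$. By Lemma 4, at least one of the following three cases occurs.

### Case 1: $|G|$ is not a prime power

Let $P$ be a Sylow subgroup, of index $n$, and let $f:S/P\to\Sigma$ be the projection. The map $(s,\gamma P)\mapsto(P\gamma^{-1}s,\,s)$ identifies $S\times G/P$, with the diagonal action, with $f^*S$.

The group $G$ permutes the copies $S\times\{\gamma P\}$, and their stabilizers $\gamma P\gamma^{-1}$ are proper subgroups. By induction and Lemma 1(c), $f^*S$ is good. By Lemma 3, $V^{\oplus n}$ is good.

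If $V^{\oplus a}$ and $V^{\oplus b}$ are good and $a>b$, then $V^{\oplus(a-b)}$ is good by Lemma 1(b). The indices of the Sylow subgroups have greatest common divisor 1. By Euclid's algorithm, $V$ is good.

### Case 2: $G$ has a noncyclic abelian normal subgroup $A$

Decompose $V\otimes\overline{\mathbb Q}$ into eigenspaces for the characters $\chi:A\to\overline{\mathbb Q}^{\times}$, and group the eigenspaces according to $K=\ker\chi$. Galois conjugate characters have the same kernel, so this gives a decomposition over $\mathbb Q$:
$$V=\bigoplus_{1\ne K\le A}V_K .$$
The trivial subgroup does not occur, because $A$ is not cyclic. The sum is orthogonal, because the $\chi$-eigenspace pairs only with the $\chi^{-1}$-eigenspace. Also $\gamma V_K=V_{\gamma K\gamma^{-1}}$ for $\gamma\in G$. By Lemma 1(c), it suffices to find in each $V_K$ a Lagrangian invariant under the normalizer $N=N_G(K)$.

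The group $N/K$ is smaller than $G$ and acts freely on $S/K$. By induction, $H_1(S/K)$ has an $N$-invariant Lagrangian. Taking full preimages of cycles gives an $N$-equivariant isomorphism from $H_1(S/K)$ onto the fixed subspace
$$V^K=\bigoplus_{K'\supseteq K}V_{K'},$$
and this isomorphism multiplies intersection numbers by $|K|$. So $V^K$ has an $N$-invariant Lagrangian $L$.

Since $A\subset N$, the subspace $L$ is $A$-invariant, and hence $L=\bigoplus_{K'\supseteq K}(L\cap V_{K'})$. Each summand is isotropic in $V_{K'}$, so by counting dimensions each is Lagrangian in $V_{K'}$. In particular, $L\cap V_K$ is an $N$-invariant Lagrangian of $V_K$.

### Case 3: $G$ has an abelian normal subgroup $A$ with $G/A$ cyclic

Working over one component of $\Sigma$ at a time, we may assume that $\Sigma$ is connected, of genus $h$. If $h=0$ then $V=0$, so let $h\ge1$. Let $\rho:\pi_1(\Sigma)\to G$ be the monodromy of $S\to\Sigma$.

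The induced homomorphism from $H_1(\Sigma;\mathbb Z)$ to the cyclic group $G/A$ lifts to a homomorphism to $\mathbb Z$. By Poincaré duality, this lift is an integer multiple of intersection with a primitive class. Every primitive class is represented by a nonseparating simple closed curve, and every such curve is the first member of a standard system of generators $a_1,b_1,\dots,a_h,b_h$ of $\pi_1(\Sigma)$ [2, Proposition 6.2 and §1.3].

For this system, all generators except $b_1$ have zero intersection with $a_1$, so $\rho$ maps them into $A$. Since $A$ is abelian, $\rho([a_i,b_i])=1$ for $i\ge2$. The relation $\prod_i[a_i,b_i]=1$ gives the same for $i=1$.

These commutators are represented by the boundaries of $h$ disjoint one-holed tori in $\Sigma$ with planar complement. Surgery along these boundaries gives a $G$-surface $\widehat S$ which covers a disjoint union of $h$ tori and a sphere. Each component $T$ of $\widehat S$ is therefore a sphere or a torus.

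If $T$ is a torus with stabilizer $H$, then $T\to T/H$ is a covering of tori, and so is injective on $H_1$. Hence $H$ acts trivially on $H_1(T)$, and any line in $H_1(T)$ is an $H$-invariant Lagrangian. Thus $\widehat S$ is good by Lemma 1(c), and $S$ is good by Lemma 2.

This completes the induction and proves the theorem. ∎
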